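\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[height=8.5in,width=5.9in,letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\prece}{\prec_E}
\newcommand{\preceeq}{\preceq_E}

\title{The sum-of-squared-logarithms inequality without an integral representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{sum-of-squared-logarithms} inequality states that, among positive
vectors with a given product, raising the elementary symmetric polynomials
cannot lower $\sum_i(\log x_i)^2$. The shortest earlier proof that we know, due
to Sra, rests on an integral representation of $(\log x)^2$. We show that no
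such representation is needed. The inequality compares the two limits of a
nondecreasing function of one variable, and both limits can be read off from the
asymptotes of $\log(1+e^u)$. The proof uses nothing beyond the fundamental
theorem of calculus, and it also settles the case of equality. A second short
proof, by repeated square roots, contains no integral at all.
\end{abstract}

\section{Introduction}
For $x\in[0,\infty)^n$, the elementary symmetric polynomials $e_k(x)$ are the
coefficients in
\begin{equation}\label{eq:gen}
  \prod_{i=1}^n(1+tx_i)=\sum_{k=0}^n e_k(x)\,t^k .
\end{equation}
Following Sra~\cite{sra}, we write $x\preceeq y$ if $e_k(x)\le e_k(y)$ for all
$k$, and $x\prece y$ if in addition $e_n(x)=e_n(y)$. A function $F$ is called
\emph{E-monotone} if $x\prece y$ implies $F(x)\le F(y)$. The
sum-of-squared-logarithms inequality (SSLI) asserts that
\[
  L_n(x):=\sum_{i=1}^n(\log x_i)^2
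\]
is E-monotone for every $n$.

The SSLI arose in the work of Neff and collaborators on logarithmic strain and
the polar decomposition; see~\cite{nnf}. It was proved for $n\le3$ by B\^irsan,
Neff and Lankeit~\cite{bnl}, and for $n=4$ by Pompe and Neff~\cite{pn}. Borisov,
Neff, Sra and Thiel~\cite{bnst} obtained the general case by following complex
roots along a path of polynomials, and \v{S}ilhav\'y~\cite{silhavy} obtained it
from the theory of Pick functions. Jozsa and Mitchison~\cite{jm} had earlier
treated entropy in a related way. The work closest to ours is that of
Sra~\cite{sra}, who compares the generating functions $\prod_i(1+tx_i)$ and
$\prod_i(t+x_i)$ with those of $y$, and then applies the identity
\begin{equation}\label{eq:sra}
  (\log x)^2=\int_0^\infty
  \log\left(\frac{(1+tx)(t+x)}{x(1+t)^2}\right)\frac{dt}{t}.
\end{equation}
This identity, a form of the inversion formula for the dilogarithm, is the one
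nontrivial ingredient of that four-line proof, and it is stated there without
derivation.\footnote{One can also deduce the SSLI from the inequality
$\sum_i x_i^\alpha\le\sum_i y_i^\alpha$, $0<\alpha<1$, by expanding to second
order at $\alpha=0$. That inequality predates the SSLI. Its usual proof again
uses an integral representation, this time of $x^\alpha$; see
Kleme\v{s}~\cite{klemes} and the references there.}

We keep Sra's starting point, the comparison of the polynomials~\eqref{eq:gen},
and dispense with the rest. Our proof needs no special identity, no second
generating function and no improper integral. The only function that it
integrates explicitly is $u\mapsto u$. The complete argument consists of
Proposition~\ref{prop:slide} and Corollary~\ref{cor:ssli}.

\section{E-monotonicity}
In logarithmic coordinates, scaling a vector becomes translating it. The
following criterion therefore compares two vectors under all translations.

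\begin{prop}\label{prop:slide}
Let $f:\R\to\R$ be continuous, with $f(u)\to0$ as $u\to-\infty$ and
$f(u)-u\to0$ as $u\to+\infty$. If $a,b\in\R^n$ satisfy $\sum_ia_i=\sum_ib_i$ and
\begin{equation}\label{eq:hyp}
  \sum_i f(a_i+s)\le\sum_i f(b_i+s)\qquad\text{for all }s\in\R,
\end{equation}
then $\sum_ia_i^2\le\sum_ib_i^2$.
\end{prop}
\begin{proof}
Consider the sum of oriented integrals
\[
  H(s):=\sum_i\int_{a_i+s}^{b_i+s}f(u)\,du .
\]
Inequality~\eqref{eq:hyp} says that $H'\ge0$. The intervals have fixed lengths,
so $H(s)\to0$ as $s\to-\infty$, while as $s\to+\infty$,
\[
  H(s)=\sum_i\int_{a_i+s}^{b_i+s}u\,du+o(1)
      =\tfrac12\sum_i(b_i^2-a_i^2)
       +s\underbrace{\sum\nolimits_i(b_i-a_i)}_{=\,0}+o(1).
\]
Hence $0=H(-\infty)\le H(+\infty)=\frac12\sum_i(b_i^2-a_i^2)$.
\end{proof}

\noindent\textbf{Remark.} Sliding an interval off to infinity is the classical
device for evaluating Frullani integrals. For $f(u)=\max(u,0)$, the hypotheses on
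$a$ and $b$ are the Hardy--Littlewood--P\'olya criterion for $b$ to majorize
$a$, and the conclusion is familiar~\cite{moa}. The point is that only the two
asymptotes of $f$ matter, so its corner may be rounded off in any way.

\subsection{Proof of the SSLI}
By~\eqref{eq:gen}, the relation $x\preceeq y$ gives
\begin{equation}\label{eq:key}
  \prod_i(1+tx_i)\le\prod_i(1+ty_i)\qquad\text{for all }t\ge0 .
\end{equation}

\begin{corr}[SSLI]\label{cor:ssli}
If $x,y\in(0,\infty)^n$ and $x\prece y$, then $L_n(x)\le L_n(y)$.
\end{corr}
\begin{proof}
Apply Proposition~\ref{prop:slide} with $a_i=\log x_i$, $b_i=\log y_i$ and
$f(u)=\log(1+e^u)=u+\log(1+e^{-u})$. The sums agree because $e_n(x)=e_n(y)$,
and~\eqref{eq:hyp} is the logarithm of~\eqref{eq:key} at $t=e^s$.
\end{proof}

\noindent\textbf{Remark.} If $L_n(x)=L_n(y)$, then $H$ is constant, so the two
polynomials in~\eqref{eq:key} coincide. Thus equality holds exactly when $y$ is
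a permutation of $x$. Allowing zero entries adds nothing: if $x\prece y$ and one
vector has a zero entry, then so does the other, and $L_n(x)=L_n(y)=+\infty$.

\subsection{Other symmetric polynomials}
Identity~\eqref{eq:sra} is tied to the factor $1+t$, but
Proposition~\ref{prop:slide} is not. Let $p$ be any polynomial of degree $r\ge1$
with nonnegative coefficients and $p(0)=1$, and define $g_k$ by
$\prod_ip(tx_i)=\sum_kg_k(x)t^k$. When $p$ is a Taylor polynomial of the
exponential, the $g_k$ are the polynomials for which Kleme\v{s}~\cite{klemes}
proves power-sum inequalities.

\begin{corr}
If $x,y\in(0,\infty)^n$ satisfy $e_n(x)=e_n(y)$ and $g_k(x)\le g_k(y)$ for all
$k$, then $L_n(x)\le L_n(y)$.
\end{corr}
\begin{proof}
Choose $c>0$ so that $t\mapsto p(ct)$ is monic, and apply
Proposition~\ref{prop:slide} with $a_i=\log x_i$, $b_i=\log y_i$ and
$f(u)=\frac1r\log p(ce^u)$.
\end{proof}

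\subsection{Logarithmic representations}
In~\cite{sra} the SSLI is presented as a consequence of a general sufficient
condition, which also underlies the entropy inequalities of that paper. We have
not used this condition. It is immediate from~\eqref{eq:key}, and we include it
for completeness; both the statement and the argument are Sra's.

\begin{prop}[\cite{sra}]
Let $\mu$ be a nonnegative measure on $[0,\infty)$, and let $\psi$ be a
real-valued function given by $\psi(s)=\int\log(1+ts)\,d\mu(t)$ or by
$\psi(s)=\int\log(t+s)\,d\mu(t)$. If $x\preceeq y$, then
$\sum_i\psi(x_i)\le\sum_i\psi(y_i)$.
\end{prop}
\begin{proof}
Replacing $t$ by $1/t$ in~\eqref{eq:key} gives
$\prod_i(t+x_i)\le\prod_i(t+y_i)$ for $t>0$, and for $t=0$ by continuity. Take
logarithms in~\eqref{eq:key} or in this inequality, and integrate against $\mu$.
Each term is integrable because $\psi$ is real-valued.
\end{proof}

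\section{Square roots}
The proof above used the behavior of $\log(1+e^u)$ at $\pm\infty$. We close with
an independent proof that uses its behavior at $0$, and that trades all
integration for the maximum modulus principle. Fractional powers under the
E-order were studied by Efroymson, Swartz and Wendroff~\cite{esw} (we cite this
work from memory), and we do not claim the next statement as new.

\begin{prop}\label{prop:sqrt}
If $x,y\in(0,\infty)^n$ satisfy~\eqref{eq:key}, then so do their entrywise
square roots.
\end{prop}
\begin{proof}
The rational function
\[
  R(z):=\prod_{j=1}^n\frac{1+z\sqrt{x_j}}{1+z\sqrt{y_j}}
\]
has no pole in $\{\operatorname{Re}z\ge0\}\cup\{\infty\}$, which is a closed
disc of the Riemann sphere. For real $\tau$, inequality~\eqref{eq:key} gives
$|R(i\tau)|^2=\prod_j(1+\tau^2x_j)/(1+\tau^2y_j)\le1$, and so also
$|R(\infty)|\le1$. By the maximum modulus principle $|R|\le1$ on the whole disc.
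In particular, $R(t)\le1$ for $t\ge0$.
\end{proof}

\begin{proof}[Second proof of Corollary~\ref{cor:ssli}]
Apply Proposition~\ref{prop:sqrt} $m$ times and set $t=1$. With
$\varepsilon=2^{-m}$, this yields
$\sum_j\log(1+x_j^\varepsilon)\le\sum_j\log(1+y_j^\varepsilon)$. For fixed
$v>0$, Taylor's formula gives
\[
  \log(1+v^\varepsilon)=\log2+\frac{\varepsilon}{2}\log v
  +\frac{\varepsilon^2}{8}(\log v)^2+O(\varepsilon^3).
\]
The constant terms on the two sides cancel, and so do the linear terms, since
$e_n(x)=e_n(y)$. Divide by $\varepsilon^2/8$ and let $m\to\infty$.
\end{proof}

\end{document}
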